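\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\nbar}{\bar n}

\begin{document}

\title{Exact error thresholds of differential phase shift quantum key
distribution against coherent attacks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much noise Differential Phase Shift Quantum Key
Distribution (DPSQKD) tolerates under coherent attacks. For one photon in a
long pulse train we find the Devetak--Winter key rate in closed form. It is
positive up to an error rate of $8.11\%$, compared with the $4.12\%$ proven
previously. The same threshold holds at high loss for laser pulses without
phase randomization, measured by threshold detectors. The argument also gives
the exact collision probability for individual attacks. We then show that the
rate of the laser protocol scales with the transmission $T$ as $T^{1+1/\nu}$,
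where the integer $\nu$ is set by the error rate and is at least two up to
$4.15\%$. Finally, repetition code advantage distillation raises the threshold
to exactly $(\sqrt{65}-5)/20\approx15.3\%$, and no processing of the sifted
data can go beyond $1/6$.
\end{abstract}

\maketitle

\section{Introduction}

Quantum key distribution lets two parties turn a noisy quantum channel into a
secret key, provided that the noise is low enough. The largest tolerable error
rate is therefore one of the basic characteristics of a protocol. Differential
Phase Shift Quantum Key Distribution (DPSQKD)~\cite{Inoue} needs only a pulsed
laser, a phase modulator and a passive interferometer. Its error tolerance has
been hard to determine, because each pulse takes part in two possible key bits.

Waks, Takesue and Yamamoto~\cite{WTY} analyzed individual attacks, in which Eve
probes and measures every photon separately. At error rate $e$ they bounded her
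collision probability per bit by
\begin{equation}\label{eq:WTY}
P_c\le 1-e^2-\frac{(1-6e)^2}{2},
\end{equation}
which yields key up to $e\approx6.1\%$. Sequential attacks were later found to
be stronger than individual ones at high loss~\cite{Curty,Tsurumaru}. They
limit the rate to $O(T^\gamma)$, where $T$ is the transmission and $\gamma>1$
depends on $e$~\cite{Payo}.

Security against coherent attacks was first proven for a single photon source
by Wen, Tamaki and Yamamoto~\cite{Wen}. They bounded the phase error rate by
$(3+\sqrt5)e$, which gives a threshold of $4.12\%$. Tamaki, Koashi and
Kato~\cite{TKK} treated phase randomized blocks of laser pulses and obtained a
rate of order $T^{3/2}$ at error rates near $1\%$. Their bounds were tightened
in Ref.~\cite{Miz17}. Proofs without phase randomization give rates of order
$T^2$~\cite{Miz19,Miz23,Miz24,Miz26}, and the most recent of them still rests on
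the factor $3+\sqrt5$. Mizutani and Tsurumaru~\cite{MT} found the exact scaling
for phase randomized blocks at $e=0$. A rate linear in $T$ is known when a
timing constraint is imposed on Eve~\cite{Sandfuchs}. To our knowledge, no proof
without such a constraint tolerates more than $4.12\%$.

In this paper we solve Eve's optimization problem for a single photon exactly.
The key per sifted bit against coherent attacks is
\begin{equation}\label{eq:main}
1-(1-2e)\,h\!\left(\frac{2e}{1-2e}\right)-h(e),
\end{equation}
where $h$ is the binary entropy in bits. This is positive up to $8.11\%$, which
exceeds even the threshold that Eq.~(\ref{eq:WTY}) gives for individual attacks.
We also replace Eq.~(\ref{eq:WTY}) by an equality. For laser pulses we show that
the loss exponent is a step function of $e$. We locate its first step exactly
and its second between $4.15\%$ and $4.76\%$. The last part of the paper finds
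the exact threshold for advantage distillation with a repetition code.

All results hold in the limit of long keys. When we call a rate or a threshold
exact, we mean that an explicit attack attains our bound on the Devetak--Winter
rate~\cite{DW} for the stated raw key. This does not exclude gains from other
processing, such as added noise. Only the upper limit of $1/6$ applies to every
kind of processing.

\section{Differential Phase Shift QKD}

Alice multiplies pulse $i$ by a random sign $z_i=\pm1$. The pulses are grouped
into blocks of length $L$, and we consider two sources. The laser source emits
coherent states $\ket{z_i\alpha}$ with $\nbar=|\alpha|^2\le1$, and Eve may know
the phase of $\alpha$. The single photon source emits
$L^{-1/2}\sum_iz_i\ket{i}$ in each block, where $\ket{i}$ is a photon in pulse
$i$.

Bob's interferometer combines half of pulse $j$ with half of pulse $j+1$ in time
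slot $j$. The detector that clicks gives his bit $y=\pm1$, and Alice's bit is
$x=z_jz_{j+1}$. The detectors do not resolve photon number. They have equal
efficiency and no dead time, and their inefficiency and dark counts are
attributed to the channel.

Bob ignores the slots between blocks. A block is \emph{valid} if its slots
$1,\dots,L-1$ contain exactly one click and this click lies in a slot
$2\le j\le L-2$. It is \emph{void} if they contain no click, and \emph{bad}
otherwise. For the laser source this is purely a rule for sorting the data.
After the transmission Bob announces the type of each block and the slot of each
valid block. The blocks are randomly permuted, and a vanishing fraction of them
is used to estimate the error rate.

Let $V$ and $B$ be the probabilities of a valid and a bad block in normal
operation, and let $0<e<1/2$ be the error rate of valid blocks. For the laser
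source $V\le L\nbar T$, and as $T\to0$,
\begin{equation}\label{eq:honest}
\frac{V}{\nbar T}\to L-3,\qquad \frac BV\to\frac{2}{L-3}.
\end{equation}
For the single photon source $V=T(L-3)/L$ and $B/V=2/(L-3)$. We take $T<1$.
The protocol aborts if the valid fraction or the error rate deviates from its
normal value, or if the bad fraction exceeds $B$.

The Devetak--Winter rate per pulse is
\begin{equation}\label{eq:R}
R=\frac VL\left[\min H(X|EJ)-h(e)\right].
\end{equation}
Here $H(X|EJ)$ is the von Neumann entropy of Alice's bit in a valid block, given
Eve's system and the slot. The minimum runs over attacks on one block that pass
the tests.

We use the following known result~\cite{Renner,CKR,Nahar}. Suppose that a
protocol is invariant under permutations of finite dimensional blocks, and that
Alice's reduced state is fixed. Then the asymptotic rate proven against
identical and independent attacks on the blocks is also achievable against
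coherent attacks. Appendix~\ref{ap:red} makes Bob's system finite dimensional,
so Eq.~(\ref{eq:R}) is achievable against all attacks.

\section{Eve's Probe and the Photon Number}

Alice can postpone her choice of signs by keeping one qubit for each pulse. For
a set $S$ of pulses let $z_S=\prod_{i\in S}z_i$ and
$\ket{S}=2^{-L/2}\sum_zz_S\ket{z}$. Since $\ket{\alpha}\pm\ket{-\alpha}$ contain
only even and only odd photon numbers, $S$ is the set of pulses that carry an
odd number of photons. Alice's reduced state is diagonal in this basis. For the
laser source its entries are
\begin{equation}\label{eq:PS}
P(S)=u^{|S|}(1-u)^{L-|S|},\quad u=\frac{1-\exp(-2\nbar)}{2}.
\end{equation}
Because $u\le\nbar$, we have $\Pr(|S|>\nu)\le(L\nbar)^{\nu+1}$. For the single
photon source $P(\{i\})=1/L$.

Suppose that Bob receives one photon, in pulse $i$. Following Ref.~\cite{TKK},
we label the joint state by the symmetric difference $a=S\oplus\{i\}$ and write
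\begin{equation}\label{eq:Psi}
\ket{\Psi}=\sum_{a,i}\ket{a\oplus\{i\}}\ket{i}\ket{E_{a,i}}.
\end{equation}
Appendix~\ref{ap:red} shows that Eve loses nothing by making probe vectors with
different $a$ orthogonal. From now on an \emph{attack} is a finite family of
vectors $E_{a,i}$ with this property and with $\sum\|E_{a,i}\|^2=1$. The index
$i$ and the slots range over all integers. We speak of a \emph{$\nu$-photon
attack} if $E_{a,i}=0$ whenever $|a\oplus\{i\}|>\nu$.

Bob's outcome $(j,y)$ corresponds to the vector $(\ket{j}+y\ket{j+1})/2$. Given
Alice's signs, it leaves Eve with
\begin{equation}\label{eq:givenz}
\frac{z_j}{2}\sum_az_a\left(E_{a,j}+xy\,E_{a,j+1}\right).
\end{equation}
An error means $xy=-1$, so
\begin{equation}\label{eq:err}
e=\frac14\sum_{a,j}\|E_{a,j}-E_{a,j+1}\|^2 .
\end{equation}

Now average over the signs at fixed $x$. Coherence survives only between a set
$a$ and its partner $a'=a\oplus\{j,j+1\}$, for which $z_{a'}=xz_a$. Eve can
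therefore measure the \emph{label} $(j,\{a,a'\})$ without disturbing her state.
She is left with
\begin{equation}\label{eq:pair}
\tfrac12\left(E_{a,j}+xyE_{a,j+1}\right)
+\tfrac x2\left(E_{a',j}+xyE_{a',j+1}\right).
\end{equation}
The squared norm of this vector is the probability of the label and of $y$,
given $x$. It depends only on $xy$, so $x$ is uniform for every label.

Let $\Phi_\nu(e)$ be the infimum of $H(X|EJ)$ over $\nu$-photon attacks with
error rate $e$. Eve can mix two attacks and record which one she used, so
$\Phi_\nu$ is convex, and hence continuous on $(0,1/2)$. We define
\begin{equation}
e_\nu=\inf\{e:\Phi_\nu(e)\le h(e)\}.
\end{equation}
The function $\Phi_\nu-h$ is strictly convex and is at most zero at $e=1/2$.
It is therefore positive below $e_\nu$ and negative on $(e_\nu,1/2)$. Clearly
$e_1\ge e_2\ge\cdots$.

Two facts, derived in Appendix~\ref{ap:red}, connect these attacks to the
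protocol. First, for every $\nu$, $e$ and $\xi>0$ there is a $\delta>0$,
independent of $L$, such that
\begin{equation}\label{eq:lower}
R\ge\frac VL\left[\Phi_\nu(e)-h(e)-\xi\right]
\end{equation}
whenever $B\le\delta V$ and $\Pr(|S|>\nu)\le\delta V$. Second, Eve can carry out
any attack that involves only pulses $3,\dots,L-2$, producing valid blocks with
probability $V$ and no bad blocks, provided that for all $S$
\begin{equation}\label{eq:real}
V\,r(S)\le P(S),\qquad r(S)=\sum_i\|E_{S\oplus\{i\},i}\|^2 .
\end{equation}

\section{Proof of Security}

Summing the projectors on Eq.~(\ref{eq:pair}) over $y$ gives a mixture of the
two vectors $(E_{a,i}+xE_{a',i})/\sqrt2$, with $i=j$ and $i=j+1$. It can only
help Eve to be told $i$. Let $p=\|E_{a,i}\|^2$ and $q=\|E_{a',i}\|^2$. With
probability $(p+q)/2$ she then holds one of two pure states whose overlap is
$\gamma=(p-q)/(p+q)$. The Holevo information of these states is $h(q/(p+q))$.
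Her total information $\chi=1-H(X|EJ)$ thus obeys
\begin{eqnarray}
\chi&\le&\frac12\sum_j\sum_{i=j,j+1}\sum_{\{a,a'\}}G(p,q),\label{eq:chi}\\
G(p,q)&=&(p+q)\,h\!\left(\frac{q}{p+q}\right).\nonumber
\end{eqnarray}
The function $G$ is concave, homogeneous of degree one and increasing in each
argument. It vanishes when either argument does.

Bob's which-path information also appears in the phase error
proofs~\cite{TKK,Miz17}. The gain here comes from keeping the labels separate.
A label with only one occupied member gives Eve no information, even if it would
be counted as a phase error.

Consider a one-photon attack. A term of Eq.~(\ref{eq:chi}) is nonzero only if
both $S=a\oplus\{i\}$ and $S\oplus\{j,j+1\}$ have at most one element. These two
sets must then be $\{j\}$ and $\{j+1\}$, so the pair $\{a,a'\}$ consists of
$\emptyset$ and $\{j,j+1\}$. Define
\begin{equation}
v=\sum_i\|E_{\emptyset,i}\|^2,\qquad w=\sum_{j,i}\|E_{\{j,j+1\},i}\|^2 ,
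\end{equation}
so that $v\le1-w$. Each pulse belongs to two slots, so the values of $p$ in the
nonzero terms add up to at most $2v$, and those of $q$ to at most $w$. Concavity
gives
\begin{equation}\label{eq:Gw}
\chi\le\tfrac12G(2v,w)\le G(1-w,w/2).
\end{equation}

The vector $E_{\{j,j+1\},i}$ vanishes unless $i=j$ or $i=j+1$, since otherwise
$|S|=3$. Slots $j-1$ and $j+1$ in Eq.~(\ref{eq:err}) therefore contribute one
quarter of the weight of this set, and
\begin{equation}\label{eq:w4e}
w\le4e .
\end{equation}
The derivative of $G(1-w,w/2)$ has the sign of $5w^2-10w+4$, which is positive
for $w<1-1/\sqrt5$. Hence $\chi\le G(1-4e,2e)$ for $e\le0.138$.

This bound is attained. For $1\le i\le W$ and $1\le j<W$ take
\begin{eqnarray}
&&E_{\emptyset,i}=\sqrt{\frac{1-w}{W}}\,\ket{\emptyset},\label{eq:hop}\\
&&E_{\{j,j+1\},j}=E_{\{j,j+1\},j+1}=\sqrt{\frac{w}{2(W-1)}}\,\ket{\{j,j+1\}},
\nonumber
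\end{eqnarray}
where the probe states $\ket{a}$ are orthonormal. Physically, the photon moves to
a neighboring pulse with probability $w$, and the probe records which two pulses
were involved but not the direction. This is also the attack that optimizes the
bound of Ref.~\cite{WTY}. Its error rate is $w/4+(1-w)/(2W)$. In each informative
label the states for $i=j$ and $i=j+1$ coincide, so Eq.~(\ref{eq:chi}) is an
equality. Letting $W\to\infty$, we obtain for $e\le0.138$
\begin{equation}\label{eq:Phi1}
\Phi_1(e)=1-(1-2e)\,h\!\left(\frac{2e}{1-2e}\right).
\end{equation}
The difference $\Phi_1-h$ equals $0.0007$ at $e=0.081$ and $-0.0063$ at
$e=0.082$. Its zero is $e_1\approx8.11\%$.

For the single photon source, Eq.~(\ref{eq:lower}) applies once $L$ is large.
Conversely, the attack (\ref{eq:hop}) with $W=L-4$ has $r(\{i\})\le1/(L-5)$, so
it satisfies Eq.~(\ref{eq:real}) for large $L$. The key per sifted bit, $LR/V$,
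therefore converges to Eq.~(\ref{eq:main}) as $L\to\infty$.

The same steps settle the case of individual attacks. Suppose that Eve measures
her probe after learning $j$. For two equally likely pure states with overlap
$\gamma$, and outcome distributions $P_\pm$, the Cauchy inequality
gives~\cite{Lut}
\[
P_c=1-\sum\frac{P_+P_-}{P_++P_-}
\le1-\frac12\Big(\sum\sqrt{P_+P_-}\Big)^2\le1-\frac{\gamma^2}{2}.
\]
The minimum error measurement achieves equality. Consequently $P_c-1/2$ obeys
Eq.~(\ref{eq:chi}) with $G$ replaced by $2pq/(p+q)$. This function is again
concave, homogeneous and increasing, so $P_c\le1/2+2w(1-w)/(2-w)$. The right
side increases for $w<2-\sqrt2$. Equations~(\ref{eq:w4e}) and (\ref{eq:hop})
then give, for $e\le0.138$,
\begin{equation}\label{eq:Pc}
\sup P_c=1-e-\frac{(1-6e)^2}{2(1-2e)} .
\end{equation}

Equation~(\ref{eq:chi}) also controls two-photon attacks. In
Appendix~\ref{ap:two} we show that
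\begin{equation}\label{eq:Phi2}
\Phi_2(e)\ge1-\frac{0.2875+5.6\,e}{\ln2},
\end{equation}
and we give an explicit attack. Together they imply
\begin{equation}\label{eq:e2}
4.15\%<e_2<4.76\% .
\end{equation}

\section{Comparison to Earlier Bounds}

Equation~(\ref{eq:Pc}) lies below the bound (\ref{eq:WTY}) by
\[
e(1-e)+\frac{e(1-6e)^2}{1-2e},
\]
which is positive at every nonzero error rate in its range. For small $e$, Eve's
advantage $P_c-1/2$ is $4e$ rather than $6e$.

Table~\ref{tab:cmp} evaluates three formulas for the key per sifted bit of a
single photon source. The first is $1-h((3+\sqrt5)e)-h(e)$ from Ref.~\cite{Wen}.
The second is $-\log_2P_c-h(e)$ with the bound (\ref{eq:WTY}). The third is
Eq.~(\ref{eq:main}), which nearly doubles the threshold for coherent attacks.
By Eq.~(\ref{eq:e2}), even two-photon emissions remain secure slightly beyond
the error rate previously established for one photon.

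\begin{table}[h]
\caption{Key per sifted bit, and the largest tolerable error rate.}
\label{tab:cmp}
\begin{tabular}{lccccc}
\hline
Error rate & $1\%$ & $2\%$ & $4\%$ & $6\%$ & Threshold\\
\hline
Ref.~\cite{Wen}, coherent & 0.62 & 0.37 & 0.02 & -- & $4.12\%$\\
Ref.~\cite{WTY}, individual & 0.76 & 0.57 & 0.25 & 0.01 & $6.1\%$\\
Eq.~(\ref{eq:main}), coherent & 0.78 & 0.62 & 0.37 & 0.17 & $8.11\%$\\
\hline
\end{tabular}
\end{table}

\section{Sequential Attacks and the Loss Exponent}

With a laser source, Eve can wait for rare emissions of many photons and
suppress everything else. Sequential attacks~\cite{WTY,Curty,Tsurumaru} are one
way of doing so. The thresholds $e_\nu$ describe the best that she can achieve
by any method.

Suppose that $e_{\nu+1}<e<e_\nu$ with $\nu\ge1$. We claim that for every
sufficiently large fixed $L$,
\begin{equation}\label{eq:stair}
\sup_{\nbar\le1}R=\Theta\!\left(T^{1+1/\nu}\right)\qquad(T\to0).
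\end{equation}
The implied constants depend on $e$ and $L$.

For the lower bound we need only $e<e_\nu$. Choose $\xi<\Phi_\nu(e)-h(e)$ and
take the corresponding $\delta$ from Eq.~(\ref{eq:lower}). Choose $L$ with
$2/(L-3)<\delta$, and set $\nbar=cT^{1/\nu}$. By Eq.~(\ref{eq:honest}),
\[
\frac{\Pr(|S|>\nu)}{V}\le\frac{L^{\nu+1}c^\nu}{L-3}\,[1+o(1)],
\]
which is below $\delta$ for small $c$. Equation~(\ref{eq:lower}) then bounds $R$
below by a positive multiple of $\nbar T=cT^{1+1/\nu}$.

For the upper bound we need only $e>e_{\nu+1}$. There is a $(\nu+1)$-photon
attack with error rate $e$ and $H(X|EJ)<h(e)$. It involves finitely many pulses,
so it fits inside a long enough block. For $\nbar\le1$ we have
$0.4\,\nbar\le u<1/2$, and so $P(S)\ge2^{-L}(0.4\,\nbar)^{\nu+1}$ whenever
$|S|\le\nu+1$. Since $r(S)\le1$, Eq.~(\ref{eq:real}) holds if
\begin{equation}\label{eq:cond}
L\nbar T\le2^{-L}(0.4\,\nbar)^{\nu+1},
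\end{equation}
and then $R<0$. A positive rate therefore requires $\nbar=O(T^{1/\nu})$. As
$R\le\nbar T$, this proves Eq.~(\ref{eq:stair}).

The upper bound also applies with $\nu=0$. If $e>e_1$, Eq.~(\ref{eq:cond}) holds
at every intensity once $T$ is small. Thus $e_1\approx8.11\%$ is the exact
threshold of the laser protocol at high loss. The exponent is exactly $2$ for
$4.76\%\le e\le8.1\%$, and at most $3/2$ for $e\le4.15\%$.

Appendix~\ref{ap:pos} shows that every $e_\nu$ is positive and that $e_\nu\to0$.
Equation~(\ref{eq:stair}) therefore covers every error rate below $e_1$ except
the thresholds themselves. We have not shown that all the $e_\nu$ are distinct.

\section{Advantage Distillation}

Two-way communication allows Alice and Bob to tolerate more noise. In repetition
code advantage distillation~\cite{Maurer,BaeAcin}, Alice takes $k$ sifted bits,
chooses a random sign $C$, and announces $Cx_1,\dots,Cx_k$. Bob multiplies these
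by his own bits and accepts if the results all agree. He does so with
probability $A=(1-e)^k+e^k$, and his value for $C$ is then wrong with
probability $\epsilon=e^k/A$. The key per accepted group is $H(C|E)-h(\epsilon)$,
where $E$ now includes all announcements.

Stasiuk, L\"utkenhaus and Tan~\cite{SLT} showed that this procedure is governed
by a quantum Chernoff coefficient. In our notation the relevant quantity is
\begin{equation}\label{eq:Omega}
\Omega=\sum_j\sum_{\{a,a'\}}\frac{(p_{a,j}-p_{a',j})^2}{p_{a,j}+p_{a',j}},
\end{equation}
where $p_{a,j}=\|E_{a,j}+E_{a,j+1}\|^2/4$ and empty terms are omitted. By
Eq.~(\ref{eq:pair}), an error-free bit leaves Eve with one of two pure states of
overlap $(p_{a,j}-p_{a',j})/(p_{a,j}+p_{a',j})$. For $k$ error-free bits the
overlaps multiply to some value $\Gamma$. Her entropy on $C$ is then
$1-h((1-\Gamma)/2)$, which lies between $\Gamma^2/(2\ln2)$ and $\Gamma^2$.
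Telling her whether errors occurred, and summing over the labels, gives
\begin{equation}\label{eq:HC}
H(C|E)\ge\frac{\Omega^k}{2A\ln2}.
\end{equation}
Since $h(\epsilon)=O(ke^k/A)$, the key rate is positive for large $k$ whenever
$\Omega>e$.

In Appendix~\ref{ap:ad} we show that every one-photon attack obeys
\begin{equation}\label{eq:Ombound}
\Omega\ge\frac{(1-2e)^2}{1+14e},
\end{equation}
and that this is tight for $e>3/22$. The right side exceeds $e$ exactly when
$10e^2+5e<1$, that is, for $e$ below
\begin{equation}\label{eq:eAD}
e_{\rm AD}=\frac{\sqrt{65}-5}{20}\approx15.3\%.
\end{equation}
The appendix also shows that this threshold holds for both sources, and that
above it the rate is negative for every $k$.

Little room is left for other procedures. Choose the amplitudes in
Eq.~(\ref{eq:hop}) to be all equal. The error rate is then $W/(6W-4)$, which
tends to $1/6$. Any larger error rate below $1/2$ is reached by adding equal
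weights on the sets $\{l,l+2\}$. In the labels $\{\emptyset,\{j,j+1\}\}$ with
$1\le j<W$ there are no errors, and Eve's two states are orthogonal, so she
learns $y$. In every other label, Eq.~(\ref{eq:givenz}) shows that $y$ is uniform
whatever Alice's signs are. Given Eve's result, Bob's data are therefore
independent of Alice's entire string. The conditional mutual information bounds
the key rate of any public discussion~\cite{Maurer}, and here it is zero. The
attack satisfies Eq.~(\ref{eq:real}) for large $L$, with $T$ small in the case of
the laser source. Once the detection times are announced, no key can be obtained
for $e>1/6$.

\section{Conclusion}

We have found the exact Devetak--Winter rate of single photon DPSQKD against
coherent attacks, and the exact collision probability for individual attacks.
The protocol tolerates an error rate of $8.11\%$ with one-way processing and
$15.3\%$ with repetition code advantage distillation. Both figures carry over to
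laser pulses and threshold detectors at high loss, where the one-way rate scales
as $T^{1+1/\nu}$ between the thresholds $e_{\nu+1}$ and $e_\nu$. We have not
optimized the constants in this scaling or the corrections for finite keys. The
exact values of $e_\nu$ for $\nu\ge2$ remain open, as does the interval between
$15.3\%$ and $1/6$.

\appendix

\section{Reduction to one received photon}\label{ap:red}

\emph{Bob's system.} Pulses $1$ and $L$ each send half of their light to an
ignored slot. We let Eve supply the other halves directly, so that Bob measures
separate modes for separate blocks. His measurement is block diagonal in the
number $n$ of photons in these modes.

For $2\le j\le L-2$, the event that all $n$ photons reach slot $j$ is described
by $2^{-n}$ times the projector on states with all photons in pulses $j$ and
$j+1$. A Fock state lies in the range of at most two such projectors. For
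$n\ge2$ the measurement operators $M_{j,y}$ of the valid outcomes therefore sum
to at most $1/2$. The block cannot be void, so $M_{\rm bad}\ge1/2$.

It follows that $\{2M_{j,y},\,2M_{\rm bad}-1\}$ is a measurement on this sector.
Bob's device is equivalent to performing it, storing the result as a classical
flag, and then reporting either the flag or ``bad'' with equal probability. We
hand the first step to Eve, and take the minimum in Eq.~(\ref{eq:R}) over this
larger class of attacks. This is the weight preserving flag state squasher of
Ref.~\cite{Nahar}. Bob's system now consists of the vacuum, one photon in $L$
modes, and finitely many flags. Flags give valid blocks no more often than bad
ones.

\emph{Orthogonality.} For a set $D$ of pulses, let $U_D$ flip $z_i$ and shift
the phase of Bob's pulse $i$ by $\pi$ for every $i\in D$. It multiplies the
state $\ket{a\oplus\{i\}}\ket{i}$ by $(-1)^{|a\cap D|}$. Replace $\ket{\Psi}$ by
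$2^{-L/2}\sum_DU_D\ket{\Psi}\ket{D}$, where Eve holds the last register. Probe
vectors with different $a$ are now orthogonal. The distributions of $S$, of the
slot and of the errors are unchanged. By measuring $D$, Eve recovers the
original attack, with $x$ and $y$ both multiplied by a sign that she knows. She
is therefore at least as well informed as before.

\emph{Proof of Eq.~(\ref{eq:lower}).} Tell Eve whether Bob received a flag, and
count no entropy for flagged blocks. In the one-photon sector, delete the
components with $i=1$ and $i=L$, which cannot produce valid blocks. Then
symmetrize as above. The result is an unnormalized attack.

Its slots $2,\dots,L-2$ reproduce the valid one-photon events. Its slots $1$ and
$L-1$ carry at most the probability of the bad one-photon events, while the
valid flagged events have at most the probability of the bad flagged ones. Its
total weight $N$ is therefore within $B$ of $V$, and its error weight is within
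$B$ of $eV$. The true value of $VH(X|EJ)$ is at least $N$ times the entropy of
the normalized attack, minus $B$.

Next delete the components with $|S|>\nu$. Their weight is at most $\delta V$,
because Eve cannot change Alice's reduced state. After normalization we have a
$\nu$-photon attack at trace distance at most $\kappa=\sqrt{\delta/(1-\delta)}$
from the previous one. The error rate changes by at most $\kappa$. Since $X$ is
one bit, the entropy changes by at most
$2\kappa+(1+\kappa)h(\kappa/(1+\kappa))$~\cite{Winter}. All these corrections
vanish with $\delta$, uniformly in $L$. The continuity of $\Phi_\nu$ at $e$ now
gives Eq.~(\ref{eq:lower}).

\emph{Sufficiency of Eq.~(\ref{eq:real}).} Consider the state
\[
\sqrt V\ket{\Psi}+\sum_S\sqrt{P(S)-Vr(S)}\,\ket{S}\ket{\rm vac}\ket{F_S},
\]
with orthonormal probe states $\ket{F_S}$. For fixed $i$, different $S$ have
different $a$, so Alice's reduced state is diagonal with entries $P(S)$. The
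state is thus a purification of her actual reduced state, and Eve can create it
by an isometry on the emitted light. It uses no flags. A photon in pulses
$3,\dots,L-2$ always gives a valid block.

\section{Bounds for two photons}\label{ap:two}

For any $0<t<1$, the Gibbs inequality gives
\[
G(p,q)\ln2\le-p\ln t-q\ln(1-t).
\]
Let $i'=i\pm1$ be the other pulse of the slot in Eq.~(\ref{eq:chi}). Both $S$ and
$S\oplus\{i,i'\}$ must have at most two elements, which leaves three kinds of
nonzero terms. We list them with the value of $t$ assigned to the first member,
the second receiving $1-t$.
\begin{enumerate}
\item For $\{i,i'\}$ and $\emptyset$, we take $t=0.035$.
\item For $\{i\}$ and $\{i'\}$, we take $t=0.56$.
\item For $\{l,i,i'\}$ and $\{l\}$ with $l\ne i,i'$, we take $t=0.25$ if
$|l-i|=1$, $t=0.21$ if $|l-i'|=1$, and $t=0.035$ otherwise.
\end{enumerate}
Collecting terms gives $\chi\ln2\le\sum_{a,i}U_a(i)\|E_{a,i}\|^2$, with $U_a(i)$
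as in Table~\ref{tab:two}. If $a$ has two or three elements, only the positions
$i\in a$ are allowed, and these split into runs of consecutive pulses. If $a$
has at most one element, all positions are allowed. Larger sets do not occur.

Fix $a$. Let $\varphi_i$ be positive on the allowed positions and zero
elsewhere. For adjacent allowed positions,
\[
2\|E_{a,j}\|\,\|E_{a,j+1}\|\le
\frac{\varphi_{j+1}}{\varphi_j}\|E_{a,j}\|^2+
\frac{\varphi_j}{\varphi_{j+1}}\|E_{a,j+1}\|^2 .
\]
This gives the standard ground state estimate
\[
\sum_j\|E_{a,j}-E_{a,j+1}\|^2\ge\sum_iK_i\|E_{a,i}\|^2 ,
\]
where $K_i=2-(\varphi_{i-1}+\varphi_{i+1})/\varphi_i$.

We take $\varphi$ constant for $a=\emptyset$ and on runs of length one or two.
On a run of three we take $(0.607,1,0.607)$. For $a=\{l\}$ we let $\varphi$
depend on $d=|i-l|$, with values $1.118$, $1$ and $0.691$ at $d=0,1,2$, and a
further factor of $0.66$ at each later step.

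\begin{table}[h]
\caption{Values of $U_a(i)$, rounded up, and of $0.2875+1.4K_i$, rounded down.}
\label{tab:two}
\begin{tabular}{llcc}
\hline
Position & $U_a(i)$ & Value & Bound\\
\hline
$a=\emptyset$ & $-\ln0.965$ & 0.0357 & 0.2875\\
run of one & $0$ & 0 & 3.0875\\
run of two & $-\frac12\ln0.035$ & 1.6763 & 1.6875\\
run of three, center & $-\ln0.25$ & 1.3863 & 1.3879\\
run of three, end & $-\frac12\ln0.21$ & 0.7804 & 0.7810\\
$d=0$ & $-\ln0.56$ & 0.5799 & 0.5830\\
$d=1$ & $-\frac12\ln(0.44\cdot0.75)$ & 0.5544 & 0.5549\\
$d=2$ & $-\frac12\ln(0.79\cdot0.965)$ & 0.1357 & 0.1374\\
$d\ge3$ & $-\ln0.965$ & 0.0357 & 0.0422\\
\hline
\end{tabular}
\end{table}

The table shows that $U_a(i)\le0.2875+1.4K_i$ in every case. Summing, and using
Eq.~(\ref{eq:err}), gives $\chi\ln2\le0.2875+5.6e$, which is
Eq.~(\ref{eq:Phi2}). At $e=0.0415$ this bound is $0.5199$, and
$h(e)\ln2<0.1727$. Their sum is below $\ln2=0.6931\ldots$, so $e_2>4.15\%$.

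For the upper bound, let $E_{a,i}$ be a real multiple of $\ket{a}$. For each $l$
in a long interval, give $a=\{l\}$ the amplitudes $(2,4,6,9,10,9,6,4,2)$ centered
on $l$, and give $a=\{l,l+1,l+2\}$ the amplitudes $(4,6,4)$. Each value of $l$
contributes weight $442$ and error weight $21$.

Apart from edge terms, each $l$ also contributes three informative labels. The
pair $\{l\},\{l+1\}$ has amplitudes $(10,9)$ and $(9,10)$ on the two pulses of
its slot. It has weight $181$, and Eve's state given $x$ has eigenvalues in the
ratio $361:1$. The other two labels pair a single pulse with a run of three.
They have the parallel amplitudes $(9,6)$ and $(6,4)$, so each gives
$G(117,52)/2$. In the limit of a long interval, $e=21/442$ and
\[
\chi=\frac{181\,[1-h(1/362)]+169\,h(4/13)}{442}>0.738 .
\]
Since $h(21/442)>0.275$, we have $1-\chi<h(e)$. Hence $e_2\le21/442<4.76\%$.

\section{Positivity and limit of the thresholds}\label{ap:pos}

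A crude estimate is enough to show that $e_\nu>0$. Fix $a$, let
$f_i=\|E_{a,i}\|$, and let $N_a$ and $\varepsilon_a$ be its weight and its
contribution to Eq.~(\ref{eq:err}). By the Cauchy inequality,
\[
2\max_if_i^2\le\sum_j|f_{j+1}^2-f_j^2|\le4\sqrt{\varepsilon_aN_a}.
\]
In each term of Eq.~(\ref{eq:chi}) exactly one member of the pair contains $j$.
A $\nu$-photon attack has $|a|\le\nu+1$, so these members have total weight
\[
\frac12\sum_a\sum_{j\in a}(f_j^2+f_{j+1}^2)\le2(\nu+1)\sqrt e .
\]
For small $e$, concavity gives $\chi\le h(2(\nu+1)\sqrt e)$. Thus
$\Phi_\nu(e)\to1$ as $e\to0$, and $e_\nu>0$.

For the limit, let $E_{a,i}$ be the same multiple of $\ket{a}$ for all
$a\subseteq\{0,\dots,W+1\}$ and $1\le i\le W$. This is a sequential attack of
the kind considered in Ref.~\cite{WTY}. Its error rate is $1/(2W)$. In every
label Eve's states are $\ket{a}\pm\ket{a'}$, so $H(X|EJ)=0$. Hence
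$e_{W+2}\le1/(2W)$.

\section{Optimization for advantage distillation}\label{ap:ad}

\emph{Lower bound.} For every real $\sigma$,
\begin{equation}\label{eq:tangent}
\frac{(p-q)^2}{p+q}\ge(2\sigma-\sigma^2)p-(2\sigma+\sigma^2)q,
\end{equation}
with equality when $\sigma=(p-q)/(p+q)$. Fix $\tau\ge0$. A one-photon attack has
three kinds of occupied labels in slot $j$. For $\emptyset$ and $\{j,j+1\}$ we
use $\sigma=\tau$, with $p$ belonging to $\emptyset$. For $\{l,j\}$ and
$\{l,j+1\}$ we use $\sigma=4\tau$, with $p$ belonging to the set whose elements
are closer together. For $\{j\}$ and $\{j+1\}$ we use $\sigma=0$.

We show that the terms belonging to each $a$ add up to at least
\[
(2\tau-\tau^2)N_a-(4\tau+14\tau^2)\varepsilon_a ,
\]
with $N_a$ and $\varepsilon_a$ as in Appendix~\ref{ap:pos}.
\begin{enumerate}
\item For $a=\emptyset$ the sum is $(2\tau-\tau^2)(N_a-\varepsilon_a)$, which
suffices.
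\item For $a=\{j,j+1\}$ we have $p_{a,j}\le N_a/2$ and
$p_{a,j-1}+p_{a,j+1}=N_a/4$. The sum is at least $(\tau-9\tau^2/2)N_a$. This
suffices because $\varepsilon_a\ge N_a/4$.
\item For two nonadjacent pulses, the outer slots and the inner slots each carry
$N_a/4$. The sum is $-8\tau^2N_a$. This suffices because $\varepsilon_a=N_a/2$.
\item For a single pulse the sum is zero, and again $\varepsilon_a=N_a/2$.
\end{enumerate}
Summing over $a$ gives
\[
\Omega\ge2\tau(1-2e)-\tau^2(1+14e).
\]
The choice $\tau=(1-2e)/(1+14e)$ yields Eq.~(\ref{eq:Ombound}).

The numbers $p_{a,j}$ are outcome probabilities of a measurement, and each term
of Eq.~(\ref{eq:Omega}) has partial derivatives of magnitude at most $3$. The
deletions made in Appendix~\ref{ap:red} therefore change $\Omega$ by an amount
that vanishes with $\delta$. Groups that contain a flag are assigned zero entropy
in Eq.~(\ref{eq:HC}). So for $e<e_{\rm AD}$ one choice of $\delta$ and $k$ gives
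a positive rate against every attack on a block. The conditions on $\delta$ are
met by taking $L$ large and, for the laser source, $\nbar=cT$ with $c$ and $T$
small. The procedure is permutation invariant, so security extends to coherent
attacks as before.

\emph{Optimal attack.} Let $0<\tau<1/4$ and $\theta=(1-4\tau)/(1+4\tau)$. Up to
normalization, take
\[
E_{\emptyset,i}=\sqrt{\frac{1+\tau}{1-\tau}}\,\ket{\emptyset},\qquad
E_{a,i}=\theta^{(d-1)/2}\ket{a}
\]
for $a=\{l,l+d\}$ and $i\in a$, keeping only the pulses in a long window. Per
pulse, the weight is $(1+7\tau)/[4\tau(1-\tau)]$ and the error weight is
$1/(8\tau)$. In the limit of a long window,
\[
e=\frac{1-\tau}{2(1+7\tau)},
\]
which covers all $e$ in $(3/22,1/2)$. Away from the edges every inequality above
is an equality, so Eq.~(\ref{eq:Ombound}) is tight.

For $e_{\rm AD}<e\le1/4$, a long enough window and a slight adjustment of $\tau$
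give a finite attack with error rate $e$ and $\Omega<e$. Each of its labels is
either free of errors or has error probability $1/2$. Labels of the second kind
have total weight $2e$.

A group consists only of such labels, and is accepted, with probability $2e^k$.
For these groups we bound Eve's entropy by one bit. Every other accepted group is
free of errors, so her entropy is at most $\Gamma^2$. Hence, for every $k$,
\[
H(C|E)\le\frac{2e^k+\Omega^k}{A}\le3\epsilon<h(\epsilon),
\]
where the last step uses $\epsilon\le1/4$.

For a window of $W$ pulses, $r(\{i\})\le[1+o(1)]/W$. Equation~(\ref{eq:real})
therefore holds for the single photon source when $L$ is large, and for the laser
source when $T$ is also small. Error rates above $1/4$ are covered by the limit
of $1/6$.

\end{document}
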